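\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\bigskip}
\newcommand{\n}{\langle n\rangle}
\newcommand{\B}{\mathsf{B}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cj}[2]{{}^{#1}#2}

\begin{document}

\title{A colimit of classifying spaces via free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the two formulae of Ellis and Mikhailov for
homotopy groups of a colimit of classifying spaces. A standard simplicial
resolution reduces both to a calculation with bases of free groups. Neither
cat$^n$-groups nor any higher van Kampen theorem is needed.
\end{abstract}

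\section{Introduction}

The subject of this article is a theorem of G.~Ellis and R.~Mikhailov
\cite{EM} which expresses homotopy groups through intersections and
commutators of normal subgroups. It contains J.~Wu's description \cite{Wu} of
the homotopy groups of the $2$-sphere, and it has been applied to braids and
links \cite{LW}. The proof in \cite{EM} rests on J.-L.~Loday's fundamental
cat$^n$-group of an $n$-cube of spaces \cite{Lo}, on the van Kampen theorem of
R.~Brown and Loday for this invariant \cite{BL}, and on the work of Ellis and
R.~Steiner \cite{ES}, who translated cat$^n$-groups into crossed $n$-cubes and
computed the relevant colimit. We know of no other proof for general $n$. Our
purpose is to give one that dispenses with all of this theory.

Fix $n\ge 2$ and normal subgroups $N_1,\ldots,N_n$ of a group $G$. For a subset
$I$ of $\n=\{1,\ldots,n\}$ put
$$N_I=\bigcap_{i\in I}N_i,\qquad N^I=\prod_{i\in I}N_i
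\qquad (N_\emptyset=G,\ N^\emptyset=1).$$
Let $X$ be the homotopy colimit of the classifying spaces $\B(G/N^I)$ over the
poset of subsets $I\subsetneq\n$. A tuple of normal subgroups is called {\it
connected} if
\begin{equation}\label{conn}
N_I\,N^J=\bigcap_{i\in I}\,(N_i\,N^J)
\end{equation}
for all sets $I,J$ of its indices with $|I|\ge2$ and $|J|\ge1$. This is
automatic for tuples of length at most two. The notation $A\sqcup B=C$ will
always mean that $C$ is the disjoint union of {\it nonempty} sets $A$ and $B$,
and likewise for three sets.

\begin{theorem}[\cite{EM}]\label{main}
Suppose that every $(n-1)$-tuple obtained from $(N_1,\ldots,N_n)$ by deleting
one term is connected. Then
\begin{equation}\label{iso1}
\pi_n(X)\cong\frac{N_1\cap\cdots\cap N_n}{\prod_{A\sqcup B=\n}[N_A,N_B]},
\end{equation}
\begin{equation}\label{iso2}
\pi_{n+1}(X)\cong\ker(\partial\colon T(N_1,\ldots,N_n)\to G).
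\end{equation}
\end{theorem}

The group $T(N_1,\ldots,N_n)$ is defined at the start of Section~\ref{free}.
One of its relations, (T5), is used tacitly in \cite{EM} but is not listed
there; we show in Section~\ref{pres} that (\ref{iso2}) is false without it. For
$n=2$ this relation is vacuous, and formulae (\ref{iso1}) and (\ref{iso2}) are
due to Brown \cite{Br} and to Brown and Loday \cite{BL} respectively.

The proof has two parts. Suppose first that $G$ is free, that each $N_i$ is the
normal closure of part of a fixed basis, and that no basis element lies in
every $N_i$. Then $X$ is homotopy equivalent to a wedge of circles, and the
theorem just says that $\partial$ maps $T(N_1,\ldots,N_n)$ isomorphically onto
$N_{\n}$. We prove this by lifting a basis of $N_{\n}$ to a generating set of
$T(N_1,\ldots,N_n)$. In general we resolve $G$, together with all the $N_A$
{\it except} $N_{\n}$, by free groups of this kind. The theorem is then read
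off from homotopy exact sequences.

\medskip
Both parts borrow from earlier work. Lemmas \ref{basis} and \ref{gen} are
variants of results of Wu on kernels of projections of a free group
\cite[Section~3]{Wu95}. Theorem~\ref{key} is in the spirit of C.~Miller's
theorem on the relations among commutators in a free group \cite{Mi}. Resolving
a group along with normal subgroups goes back to the relative derived functors
of F.~Keune \cite{Ke}, and simplicial resolutions underlie the algebraic proofs
of the higher Hopf formulae in \cite{El,DIP}. See also \cite{CELP} for derived
functors on cat$^n$-groups, and \cite{MP} for a simplicial treatment of free
crossed squares. None of these results is assumed below. What we add is the
direct proof of Theorem~\ref{key} and the reduction of Theorem~\ref{main} to
it.

The group theory comes first.

\section{The free case}\label{free}

\noindent{\bf Notation.} We put $\cj{x}{y}=xyx^{-1}$ and
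$[x,y]=xyx^{-1}y^{-1}$.

\medskip
The group $T=T(N_1,\ldots,N_n)$ has a generator $a\otimes_{A,B}b$ for each
$A\sqcup B=\n$, $a\in N_A$, $b\in N_B$. We call the generators {\it symbols}.
The relations are
\begin{gather}
a\otimes_{A,B}b=(b\otimes_{B,A}a)^{-1},\tag{T1}\\
aa'\otimes_{A,B}b=(\cj{a}{a'}\otimes_{A,B}\cj{a}{b})(a\otimes_{A,B}b),\tag{T2}\\
\cj{u}{w}\otimes_{W,U\cup V}[v,u]=
([u,w]\otimes_{W\cup U,V}\cj{w}{v})([w,v]\otimes_{V\cup W,U}\cj{v}{u}),\tag{T3}\\
(a\otimes_{A,B}b)(c\otimes_{C,D}d)(a\otimes_{A,B}b)^{-1}=
\cj{[a,b]}{c}\otimes_{C,D}\cj{[a,b]}{d},\tag{T4}\\
p\otimes_{U\cup V,W}q=p\otimes_{U,V\cup W}q.\tag{T5}
\end{gather}
Here $A\sqcup B=C\sqcup D=U\sqcup V\sqcup W=\n$; the elements
$a,a',b,c,d,u,v,w$ lie in the subgroups indexed by the corresponding capital
letters; and $p\in N_{U\cup V}$, $q\in N_{V\cup W}$. Relation (T3) is the
Hall--Witt relation of \cite{EM}, rewritten using (T1) and
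$\cj{u}{[u^{-1},v]}=[v,u]$.

All five relations hold for commutators in any group, so
$\partial(a\otimes_{A,B}b)=[a,b]$ defines a homomorphism
$\partial\colon T\to G$. The group $G$ acts on $T$ by conjugating both entries
of a symbol. Relation (T4) gives $tt't^{-1}=\cj{\partial t}{t'}$ for all
$t,t'\in T$, and so $\ker\partial$ is central. From (T1) and (T2) we obtain,
with subscripts $A,B$ throughout, $1\otimes b=1$ and
\begin{gather}
\cj{a}{(a^{-1}\otimes b)}=(a\otimes b)^{-1},\label{inv}\\
a'a\otimes b=(a'\otimes\cj{a}{b})(a\otimes b),\label{left}\\
a\otimes bb'=(a\otimes b)\,\cj{b}{(a\otimes b')}.\label{right}
\end{gather}

For $n\ge3$ a symbol does not depend on its subscripts. Indeed, given $a$ and
$b$, call $A$ admissible if $a\otimes_{A,\n\setminus A}b$ is defined. By (T5),
nested admissible sets give the same element of $T$. If $A$ and $A'$ are
admissible and not complementary, then $A\cap A'$ or $A\cup A'$ is admissible,
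so $A$ and $A'$ give the same element. If they are complementary, then
$a,b\in N_{\n}$, and we may compare both with any third nonempty proper subset
of $\n$. We shall therefore mostly omit subscripts; when $n=2$ they are
determined by the context.

\begin{lemma}\label{act}
If $A\sqcup B=\n$, $g\in N_A$ and $t\in T$, then
$g\otimes_{A,B}\partial t=\cj{g}{t}\;t^{-1}$.
\end{lemma}

\begin{pf}
By (\ref{right}) and (T4) the map $\theta(t)=(g\otimes\partial t)\,t$ is a
homomorphism. Fix $i\in A$. By (T1) it suffices to prove $\theta(t)=\cj{g}{t}$
for $t=v\otimes_{V,U}u$ with $i\in V$.

If $V=\{i\}$ then $g\in N_V$. Expanding $gv\otimes u$ by (T2) and by
(\ref{left}), and then applying (\ref{right}) to $\cj{v}{u}=(\partial t)u$, we
find
$$\cj{g}{t}\,(g\otimes u)=gv\otimes u=(g\otimes\cj{v}{u})\,t
=\theta(t)\,(g\otimes u).$$
If $V\ne\{i\}$, put $w=u^{-1}gu$, so that $g=\cj{u}{w}=[u,w]w$. Apply (T2) to
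the product $u=[u,w]\,\cj{w}{u}$, and (\ref{left}) to the product
$\cj{w}{v}=[w,v]v$. This gives
$$u\otimes\cj{w}{v}=(\cj{g}{t})^{-1}\,([u,w]\otimes\cj{w}{v}),\qquad
\cj{w}{v}\otimes u=([w,v]\otimes\cj{v}{u})\,t.$$
The left-hand sides are mutually inverse. Multiplying the two equations, and
using (T3) for the partition $U\sqcup(V\setminus\{i\})\sqcup\{i\}$, we obtain
$1=(\cj{g}{t})^{-1}\theta(t)$.
\end{pf}

\begin{definition}\label{lab}
A {\rm labelled free group} is a free group $H$ with a basis $Y$ and a label
$\tau(y)\subseteq\n$ for each $y\in Y$. We call $y$ {\rm full} if $\tau(y)=\n$.
Let $e_j$ be the endomorphism of $H$ which kills the basis elements whose label
contains $j$ and fixes the others. Its kernel $H_j$ is the normal closure of
the former. As above, $H_I$ and $H^I$ denote the intersection and the product
of the $H_j$ with $j\in I$.
\end{definition}

Each subgroup $H_i$ is again a labelled free group, in the following way. Let
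$Z=\{z\in Y: i\notin\tau(z)\}$, let $E$ be the subgroup generated by $Z$, and
set $\tau(z^{-1})=\tau(z)$. For $y\in Y\setminus Z$ and $x\in E$ we define an
element $y_x\in H_i$, with a label, by induction on the length $|x|$ of the
reduced word $x$. We start with $y_1=y$. If $z\in Z^{\pm1}$ and $zx$ is
reduced, then
\begin{equation}\label{yx}
y_{zx}=\begin{cases}\cj{z}{y_x}&\text{if $y_x$ is full,}\\
[z,y_x]&\text{otherwise,}\end{cases}
\qquad\quad \tau(y_{zx})=\tau(z)\cup\tau(y_x).
\end{equation}

\begin{lemma}\label{basis}
The elements $y_x$ form a basis of $K=H_i$. For this labelled basis,
$K_j=K\cap H_j$ for all $j$.
\end{lemma}

\begin{pf}
By Schreier's theorem $K$ is free on the conjugates $\cj{x}{y}$ with $x\in E$
and $y\in Y\setminus Z$. Let $K_{<m}$ be generated by those with $|x|<m$.
Conjugation by a letter $z\in Z^{\pm1}$ takes $K_{<m}$ into $K_{<m+1}$. So
induction on $|x|$ shows that $y_x=\alpha\,(\cj{x}{y})\,\beta$ with
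$\alpha,\beta\in K_{<|x|}$. It follows by induction on $m$ that the $y_x$ with
$|x|<m$ form a basis of $K_{<m}$. This proves the first assertion. For the
second, (\ref{yx}) shows that $e_j$ kills $y_x$ if $j\in\tau(y_x)$ and fixes it
otherwise.
\end{pf}

\begin{lemma}\label{gen}
Let $H$ be a labelled free group and let $\emptyset\ne B\subseteq\n$. Then
$H_B$ is the normal closure in $H$ of the basis elements whose label contains
$B$, together with the subgroups $[H_U,H_V]$ for $U\sqcup V=B$.
\end{lemma}

\begin{pf}
This normal closure $C$ lies in $H_B$, with equality if $|B|=1$. Otherwise
choose $i\in B$ and put $K=H_i$, so that $H_B=K_{B\setminus\{i\}}$. By
induction on $|B|$, this group is the normal closure in $K$ of the subgroups
$[K_U,K_V]$ with $U\sqcup V=B\setminus\{i\}$ and the elements $y_x$ with
$\tau(y_x)\supseteq B$. We have $[K_U,K_V]\le[H_{U\cup\{i\}},H_V]\le C$.

For the elements $y_x$ we use induction on $|x|$, the case $x=1$ being clear.
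Suppose that $zx$ is reduced and $\tau(y_{zx})\supseteq B$. If
$\tau(y_x)\supseteq B$ then $y_x\in C$, and so $y_{zx}\in C$. If not, then
$y_{zx}=[z,y_x]\in[H_U,H_V]$, where $U=B\setminus\tau(y_x)$ is nonempty and
$V=B\cap\tau(y_x)$ contains $i$.
\end{pf}

\begin{theorem}\label{key}
Let $F$ be a labelled free group with no full basis element. Then
$\partial\colon T(F_1,\ldots,F_n)\to F_{\n}$ is an isomorphism.
\end{theorem}

\begin{pf}
Write $T=T(F_1,\ldots,F_n)$. Repeated use of Lemma~\ref{basis} makes each term
$H$ of the chain
$$F\ \ge\ F_1\ \ge\ F_1\cap F_2\ \ge\ \cdots\ \ge\ F_{\n}$$
a labelled free group with $H_j=H\cap F_j$. We claim that each term has the
following property.
\begin{quote}
$(*)$ The full basis elements $y$ of $H$ have lifts $\tilde y\in T$, with
$\partial\tilde y=y$, such that $T$ is generated by the elements
$\cj{h}{\tilde y}$ $(h\in H)$ and the symbols with both entries in $H$.
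\end{quote}
Granting this, take $H=F_{\n}$. All its basis elements are full, so their lifts
generate a subgroup $T_0$ which $\partial$ maps isomorphically onto $H$. Now
$H=\partial T_0$ acts on $T$ through conjugation by $T_0$, and so preserves
$T_0$. By Lemma~\ref{act}, $T_0$ then contains all symbols with both entries in
$H$. Hence $T_0=T$, as required.

Property $(*)$ is trivial for $F$. Assume it for $H$, let $K=H_i$ be the next
term, and keep the notation of (\ref{yx}). We retain the given lifts, and lift
the other full basis elements of $K$ by
$$\tilde y_{zx}=\begin{cases}\cj{z}{\tilde y_x}&\text{if $y_x$ is full,}\\
z\otimes y_x&\text{otherwise.}\end{cases}$$
In the second case $\tau(z)$ and $\tau(y_x)$ are proper subsets with union
$\n$, so the symbol is defined, and it is unambiguous even when $n=2$. Note
that for {\it every} $z\in Z^{\pm1}$,
\begin{equation}\label{lift}
\text{if $\tau(y_x)\ne\n=\tau(z)\cup\tau(y_x)$, then $z\otimes y_x$ is one of
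the lifts.}
\end{equation}
Indeed $\tau(z)\not\subseteq\tau(y_x)$, so $z^{-1}$ does not occur in $x$, and
$zx$ is reduced.

Let $S\le T$ be generated by the $K$-orbits of the lifts and the symbols with
both entries in $K$. We show in three steps that $S=T$.

\medskip
\noindent{\it Step 1: $S$ is invariant under $H$.}
Since $K$ is normal and $H=KE$, it suffices to see that each $z\in Z^{\pm1}$
takes a lift $\tilde y_x$ to a lift or the inverse of a lift. This holds by
definition if $zx$ is reduced. Otherwise $x=z^{-1}x'$ with $|x'|<|x|$. If
$y_{x'}$ is full, then $\cj{z}{\tilde y_x}=\tilde y_{x'}$. If it is not, then
$\cj{z}{\tilde y_x}=(z\otimes y_{x'})^{-1}$ by (\ref{inv}), and (\ref{lift})
applies.

\medskip
In the next two steps $A\sqcup B=\n$ and $i\in B$, so that $H_B=K_B$.

\medskip
\noindent{\it Step 2: $z\otimes_{A,B}b\in S$ for all $z\in Z\cap H_A$ and
$b\in K_B$.}
Fix $z$. By (\ref{right}) and Step~1, the set $L=\{b\in K_B: z\otimes b\in S\}$
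is a subgroup. It is normal in $K$, because for $h\in K$ and $b\in L$ equation
(\ref{left}) gives
$$\cj{h}{(z\otimes h^{-1}bh)}=[h,z]z\otimes b
=([h,z]\otimes\cj{z}{b})(z\otimes b)\in S.$$
It contains each $y_x$ with $\tau(y_x)\supseteq B$: if $y_x$ is not full use
(\ref{lift}), and if it is full then
$z\otimes y_x=\cj{z}{\tilde y_x}\;\tilde y_x^{-1}$ by Lemma~\ref{act}. Finally
let $U\sqcup V=B$, $u\in K_U$ and $v\in K_V$. Relation (T3) with $W=A$ and
$w=u^{-1}zu$ writes $z\otimes[v,u]$ as a product of two symbols with entries in
$K$, so $[v,u]\in L$. Lemma~\ref{gen}, applied to $K$, now gives $L=K_B$.

\medskip
\noindent{\it Step 3: $a\otimes_{A,B}b\in S$ for all $a\in H_A$ and
$b\in H_B$.}
We use induction on $|A|$. By (T2) and Step~1, the set
$M=\{a\in H_A: a\otimes b\in S\text{ for all }b\in H_B\}$ is a normal subgroup
of $H$. It contains each basis element of $H$ whose label contains $A$, since
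such an element either lies in $K$ or is covered by Step~2. Let $U\sqcup V=A$,
$u\in H_U$, $v\in H_V$ and $b\in H_B$. Relations (T1) and (T3), with $W=B$ and
$w=u^{-1}bu$, give
$$[v,u]\otimes_{A,B}b=
(\cj{v}{u}\otimes_{U,V\cup B}[w,v])(\cj{w}{v}\otimes_{V,B\cup U}[u,w]),$$
and this lies in $S$ by induction. Lemma~\ref{gen}, applied to $H$, now gives
$M=H_A$.

\medskip
By Steps 1 and 3, and (T1), the subgroup $S$ contains all the generators of $T$
supplied by $(*)$ for $H$. So $S=T$, which is $(*)$ for $K$.
\end{pf}

The topology of the free case is much easier.

\begin{lemma}\label{wedge}
Let $F$ be a labelled free group with no full basis element.
\begin{enumerate}
\item[(i)] The tuple $(F_1,\ldots,F_n)$ is connected.
\item[(ii)] The canonical map
$\operatorname{hocolim}_{I\subsetneq\n}\B(F/F^I)\to\B(F/F^{\n})$ is a weak
equivalence.
\end{enumerate}
\end{lemma}

\begin{pf}
(i) The composite $e$ of the $e_j$ with $j\in J$ is idempotent, has kernel
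$F^J$, and maps each $F_i$ into itself. If $x\in F_iF^J$ for all $i\in I$, then
$e(x)\in F_I$, and so $x\in F_IF^J$. The reverse inclusion is clear.

(ii) The group $F/F^I$ is free on the $y$ with $\tau(y)\cap I=\emptyset$. Let
$S^y_I$ be a circle for such $y$, and a point for the other basis elements. The
inclusion $\bigvee_yS^y_I\to\B(F/F^I)$ is a weak equivalence, natural in
$I\subseteq\n$. The poset $\mathcal P$ of proper subsets of $\n$ is
contractible, so we may use pointed homotopy colimits. These commute with
wedges, and so we may treat each $y$ separately.

If $\tau(y)=\emptyset$, the diagram $S^y$ is constant and there is nothing to
prove. Otherwise $S^y_{\n}$ is a point, and the homotopy colimit is
$S^1\wedge(|\mathcal P|/|\mathcal P_y|)$, where $\mathcal P_y$ consists of the
$I\in\mathcal P$ which meet $\tau(y)$. As $y$ is not full,
$\tau(y)\in\mathcal P_y$. The inclusions
$I\supseteq I\cap\tau(y)\subseteq\tau(y)$ therefore contract $\mathcal P_y$,
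and the homotopy colimit is contractible.
\end{pf}

\section{The general case}\label{general}

We take $\B$ to be the nerve, and use three textbook facts.
\begin{enumerate}
\item[(a)] A termwise weak equivalence of diagrams of simplicial sets induces a
weak equivalence of homotopy colimits. A degreewise weak equivalence of
bisimplicial sets induces a weak equivalence of diagonals
\cite[Chapter~IV]{GJ}.
\item[(b)] A short exact sequence of simplicial groups has a long exact
homotopy sequence. For a simplicial group $\Gamma$, the diagonal $\B\Gamma$ of
its degreewise nerve is connected, and $\pi_{m+1}\B\Gamma\cong\pi_m\Gamma$
naturally for $m\ge0$ \cite[Chapters IV and~V]{GJ}.
\item[(c)] If $\mathcal L$ is left adjoint to $\mathcal U$, then the objects
$(\mathcal{LU})^{k+1}G$, $k\ge0$, form a simplicial object augmented over $G$,
and $\mathcal U$ takes the augmentation to a simplicial homotopy equivalence
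\cite[Section~8.6]{We}.
\end{enumerate}

Consider the category of groups with $n$ normal subgroups, a morphism being a
homomorphism that maps the $i$th subgroup into the $i$th subgroup for each $i$.
Let $\mathcal U$ send $(G;N_1,\ldots,N_n)$ to the family of sets
$(N_A)_{A\subsetneq\n}$. It has a left adjoint $\mathcal L$, which sends
$(Y_A)_{A\subsetneq\n}$ to the free group on the disjoint union of the $Y_A$,
the elements of $Y_A$ being labelled by $A$. So (c) provides a simplicial group
$\FF$ with normal simplicial subgroups $\FF_1,\ldots,\FF_n$ and an augmentation
$\varepsilon\colon\FF\to G$, with two properties:
\begin{itemize}
\item the group $F(k)$ of $k$-simplices, with its $n$ subgroups, is a labelled
free group with no full basis element;
\item for $A\subsetneq\n$ the simplicial group $\FF_A$ is a {\it resolution} of
$N_A$, meaning that $\varepsilon$ induces $\pi_0\FF_A\cong N_A$ and that
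$\pi_m\FF_A=0$ for $m>0$.
\end{itemize}
The intersection that has been left out produces the group $T$.

\begin{lemma}\label{pi0}
There is an isomorphism $\phi\colon T(N_1,\ldots,N_n)\to\pi_0\FF_{\n}$ with
$\varepsilon\phi=\partial$.
\end{lemma}

\begin{pf}
For $A\sqcup B=\n$ the commutator is a simplicial map
$\FF_A\times\FF_B\to\FF_{\n}$. On components it gives a map
$N_A\times N_B\to\pi_0\FF_{\n}$, and we let $\phi(a\otimes_{A,B}b)$ be the
image of $(a,b)$. Each variable in (T1)--(T5) ranges over some $N_I$ with
$I\ne\n$, and so lifts to $F(0)_I$. As the relations hold for commutators in
$F(0)$, we obtain a homomorphism $\phi$. It is onto by Lemma~\ref{gen}.

By Theorem~\ref{key} and the functoriality of $T$, there is a homomorphism
$$\psi\colon F(0)_{\n}\to T(N_1,\ldots,N_n),\qquad
[a,b]\mapsto\varepsilon a\otimes_{A,B}\varepsilon b
\quad(a\in F(0)_A,\ b\in F(0)_B).$$
Since $\varepsilon d_0=\varepsilon d_1$, the maps $\psi d_0$ and $\psi d_1$
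agree on the subgroups $[F(1)_A,F(1)_B]$, and these generate $F(1)_{\n}$ by
Lemma~\ref{gen}. So $\psi$ descends to $\pi_0\FF_{\n}$, where it is a left
inverse of $\phi$.
\end{pf}

From now on we assume the hypothesis of Theorem~\ref{main}. For disjoint sets
$A,I\subseteq\n$, possibly empty, put $Q_{A,I}(G)=N_AN^I/N^I$, and define
$Q_{A,I}(\FF)$ in the same way. For $j\notin A\cup I$ consider the sequence
\begin{equation}\label{ses}
1\to Q_{A\cup\{j\},I}\to Q_{A,I}\to Q_{A,I\cup\{j\}}\to1.
\end{equation}
Its exactness for $G$ means that $N_AN^I\cap N_jN^I=N_{A\cup\{j\}}N^I$. This is
trivial if $A$ or $I$ is empty, and otherwise follows from (\ref{conn}) for the
sets $A\cup\{j\}$ and $I$. So (\ref{ses}) is exact for $G$ whenever
$A\cup I\cup\{j\}\ne\n$. By Lemma~\ref{wedge}(i) it is always exact for $\FF$.

\begin{lemma}\label{res}
If $A\cup I\ne\n$, then $Q_{A,I}(\FF)$ is a resolution of $Q_{A,I}(G)$.
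Moreover, $X\simeq\B(\FF/\FF^{\n})$.
\end{lemma}

\begin{pf}
The first assertion holds for $I=\emptyset$ by construction. It follows in
general by induction on $|I|$, on comparing the homotopy sequence of
(\ref{ses}) for $\FF$ with the exact sequence (\ref{ses}) for $G$. Now consider
the maps
$$X\longleftarrow\operatorname{hocolim}_{I\subsetneq\n}\B(\FF/\FF^I)
\longrightarrow\B(\FF/\FF^{\n}).$$
The left one is a weak equivalence by (a), (b) and the first assertion with
$A=\emptyset$. The right one is the diagonal of the maps of
Lemma~\ref{wedge}(ii) for the groups $F(k)$, and so is a weak equivalence
by~(a).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Put
$$P_k=Q_{\{k+1,\ldots,n\},\{1,\ldots,k\}}(\FF),\qquad
D_k=Q_{\{k+1,\ldots,n\},\{1,\ldots,k-1\}}(\FF).$$
Thus $P_0=\FF_{\n}$ and $P_n=\FF/\FF^{\n}$, and (\ref{ses}) gives exact
sequences
$$1\to P_{k-1}\to D_k\to P_k\to1\qquad(1\le k\le n).$$
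The index $k$ is absent from both subscripts of $D_k$, so $D_k$ is a resolution
by Lemma~\ref{res}. Hence $\pi_mP_k\cong\pi_{m-1}P_{k-1}$ for $m\ge2$, and
there are exact sequences
\begin{equation}\label{four}
1\to\pi_1P_k\to\pi_0P_{k-1}\to\pi_0D_k\to\pi_0P_k\to1.
\end{equation}
Since $X\simeq\B P_n$, we find
$$\pi_{n+1}X\cong\pi_nP_n\cong\pi_1P_1,\qquad
\pi_nX\cong\pi_{n-1}P_n\cong\pi_1P_2.$$
For $k=1$, Lemma~\ref{pi0} identifies the middle map of (\ref{four}) with
$\partial\colon T\to N_{\{2,\ldots,n\}}$. This proves (\ref{iso2}), and shows
that $\pi_0P_1=N_{\{2,\ldots,n\}}/\partial T$. For $k=2$ we have
$\pi_0D_2\le G/N_1$, and so
$$\pi_1P_2\cong\ker\bigl(N_{\{2,\ldots,n\}}/\partial T\to G/N_1\bigr)
=N_{\n}/\partial T.$$
As $\partial T=\prod_{A\sqcup B=\n}[N_A,N_B]$, this proves (\ref{iso1}).
\end{pf}

Formula (\ref{iso1}) depends only on the image of $\pi_0\FF_{\n}$ in $G$, which
is given directly by Lemma~\ref{gen}. A reader interested only in that formula
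can omit the group $T$, Lemmas \ref{act} and \ref{pi0}, and Theorem~\ref{key}.

\section{Applications}

The isomorphisms $\pi_mP_k\cong\pi_{m-1}P_{k-1}$ and Theorem~\ref{key} also
identify the higher homotopy groups of $X$ as derived functors of $T$.

\begin{corollary}
Under the hypothesis of Theorem~\ref{main},
$\pi_{n+1+m}(X)\cong\pi_m\,T(\FF_1,\ldots,\FF_n)$ for all $m\ge1$.
\end{corollary}

We also recover Wu's formula \cite{Wu}, in the form given to it in \cite{EM}.
The connectivity hypothesis needs no topological argument here.

\begin{corollary}
Let $G=\langle x_1,\ldots,x_n\mid x_1\cdots x_n\rangle$, and let $N_i$ be the
normal closure of $x_i$. Then
$$\pi_n(S^2)\cong\frac{N_1\cap\cdots\cap N_n}{\prod_{A\sqcup B=\n}[N_A,N_B]}.$$
\end{corollary}

\begin{pf}
Any $n-1$ of the $x_i$ form a basis of $G$. Labelling $x_i$ by $\{i\}$, we see
from Lemma~\ref{wedge}(i) that Theorem~\ref{main} applies. Choose $n$ disjoint
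closed discs in $S^2$, and let $\Sigma_I$ be the result of removing the
interiors of those not indexed by $I$. For $I\ne\n$ this is an aspherical space
with fundamental group $G/N^I$. These spaces are subcomplexes which cover
$S^2$, and $\Sigma_I\cap\Sigma_J=\Sigma_{I\cap J}$. Hence $X\simeq S^2$.
\end{pf}

\section{The presentation of $T$}\label{pres}

The presentation displayed in the arXiv version of \cite{EM} consists of
(T1)--(T4) only. Relation (T5) is clearly intended there: subscripts are
dropped from the symbols, and $T(G,G,G)$ is identified with the nonabelian
symmetric square of $G$. It reflects one of the axioms for a crossed $n$-cube
\cite{ES}; see axiom (4) in \cite[Definition~2.1]{Br2}.

The relation cannot be omitted. Take $n=3$ and $G=N_1=N_2=N_3=\mathbb Z$. Then
$X$ is the double suspension of a circle, so $\pi_4(X)=\pi_4(S^3)=\mathbb Z/2$,
while $\partial$ is trivial. Relations (T1)--(T4) alone define $\mathbb Z^3$,
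with one copy of $\mathbb Z\otimes\mathbb Z$ for each unordered partition of
$\{1,2,3\}$ into two parts. Relation (T5) identifies the three copies, and
together with (T1) it makes the generator equal to its inverse. This leaves
$\mathbb Z/2$, as it should.

\begin{thebibliography}{99}

\bibitem{Br} R. Brown, Coproducts of crossed $P$-modules: applications to
second homotopy groups and to the homology of groups, {\it Topology} 23 (1984),
337--345.

\bibitem{Br2} R. Brown, Computing homotopy types using crossed $n$-cubes of
groups, {\it Adams Memorial Symposium on Algebraic Topology}, Vol.~1, Cambridge
Univ. Press, 1992, 187--210; arXiv:math/0109091.

\bibitem{BL} R. Brown and J.-L. Loday, Van Kampen theorems for diagrams of
spaces, {\it Topology} 26 (1987), 311--335.

\bibitem{CELP} J. M. Casas, G. Ellis, M. Ladra and T. Pirashvili, Derived
functors and the homology of $n$-types, {\it J. Algebra} 256 (2002), 583--598.

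\bibitem{DIP} G. Donadze, N. Inassaridze and T. Porter, $N$-fold \v Cech
derived functors and generalised Hopf type formulas, {\it K-Theory} 35 (2005),
341--373.

\bibitem{El} G. Ellis, Relative derived functors and the homology of groups,
{\it Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 31 (1990), 121--135.

\bibitem{EM} G. Ellis and R. Mikhailov, A colimit of classifying spaces, {\it
Adv. Math.} 223 (2010), 2097--2113; arXiv:0804.3581.

\bibitem{ES} G. Ellis and R. Steiner, Higher-dimensional crossed modules and
the homotopy groups of $(n+1)$-ads, {\it J. Pure Appl. Algebra} 46 (1987),
117--136.

\bibitem{GJ} P. G. Goerss and J. F. Jardine, {\it Simplicial Homotopy Theory},
Birkh\"auser, 1999.

\bibitem{Ke} F. Keune, The relativization of $K_2$, {\it J. Algebra} 54 (1978),
159--177.

\bibitem{LW} J. Y. Li and J. Wu, On symmetric commutator subgroups, braids,
links and homotopy groups, arXiv:1002.0429.

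\bibitem{Lo} J.-L. Loday, Spaces with finitely many non-trivial homotopy
groups, {\it J. Pure Appl. Algebra} 24 (1982), 179--202.

\bibitem{Mi} C. Miller, The second homology group of a group; relations among
commutators, {\it Proc. Amer. Math. Soc.} 3 (1952), 588--595.

\bibitem{MP} A. Mutlu and T. Porter, Freeness conditions for crossed squares
and squared complexes, arXiv:math/9904041.

\bibitem{We} C. A. Weibel, {\it An Introduction to Homological Algebra},
Cambridge Univ. Press, 1994.

\bibitem{Wu95} J. Wu, On combinatorial descriptions of homotopy groups of
$\Sigma K(\pi,1)$, arXiv:math/9508217.

\bibitem{Wu} J. Wu, Combinatorial descriptions of homotopy groups of certain
spaces, {\it Math. Proc. Cambridge Philos. Soc.} 130 (2001), 489--513.

\end{thebibliography}

\end{document}
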